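\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\OFh}{\widehat{\Oc}_F}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
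\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KMS}{\mathrm{KMS}_\beta}
\newcommand{\bs}{\backslash}

\title{Matrix units and Gibbs states\\
of Bost-Connes-Marcolli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ha and Paugam that the Gibbs
states of the Bost-Connes-Marcolli system of a Shimura datum are extremal KMS
states of type~I. Urysohn's lemma produces approximate matrix units in the
algebra, and one application of the KMS identity to them gives extremality.
No groupoid theory and no structure theory of KMS states is used, and the level
is arbitrary. We also recover the partition function and the symmetries of the
system of a number field.
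\end{abstract}

\tableofcontents

\section{Introduction}

In 1995, Bost and Connes \cite{BC} built a C*-algebra with a time evolution
whose partition function is the Riemann zeta function, and whose equilibrium
states at low temperature are permuted by the Galois group of
$\Q^{\mathrm{ab}}$. Connes and Marcolli \cite{CM} found its analogue for
$\GL_2$, and with Ramachandran they treated imaginary quadratic fields
\cite{CMR}.

Ha and Paugam \cite{HP} then attached such a system to every Shimura datum
equipped with an enveloping semigroup and a level structure. Each invertible
point $y$ of the underlying space gives a representation whose partition
function is an arithmetic zeta function. Their main result
\cite[Proposition 6.2.3]{HP} says that, wherever this function converges, the
Gibbs state of $y$ is an extremal KMS state of type $\mathrm{I}_\infty$. For a
number field $F$, they obtain the Dedekind zeta function, and the symmetry group
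is the group $\pi_0(C_F)$ of components of the idele class group
\cite[\S7.3]{HP}. We prove these statements from the definitions, as
Theorems~\ref{main} and~\ref{fields}.

The proof rests on one observation. An element of the algebra is a continuous
function on a space $Z$, and the entries of its matrix at an invertible point
are its values at \emph{pairwise distinct} points of $Z$. So finitely many
entries can be prescribed at will. Every matrix unit is therefore a limit of
elements of the algebra, and these can be taken to be eigenvectors of the time
evolution. One can then argue as for finite matrices. The following array
compares the ingredients.

\begin{center}
\begin{tabular}{|l|p{5.9cm}|p{4.9cm}|}
\hline
 & \textsc{In \cite{HP}} & \textsc{Here}\\
\hline
Framework & Stack groupoids, and a neat level to obtain a true groupoid
          & Infinite matrices, at any level\\
\hline
Irreducibility & Connes' theorem on the commutant of a regular
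                 representation of a groupoid
          & Urysohn's lemma\\
\hline
Extremality & A KMS state is extremal if and only if it is a factor state
          & The KMS identity for two matrix units\\
\hline
Number fields & A projective limit of stack groupoids, and ideal class groups
          & Translation on $\pi_0(C_F)$, and clearing denominators\\
\hline
\end{tabular}
\end{center}

Later work reaches extremality by describing KMS states in terms of measures,
following Renault \cite{Re}. Laca, Larsen and Neshveyev did this for $\GL_2$
\cite{LLN1} and for number fields \cite{LLN2}, and Abouamal for
$\mathrm{GSp}_4$ \cite{Ab}. For \'etale groupoids, Neshveyev \cite{Ne} derived a
general description from Renault's disintegration theorem, and Bruce and
Takeishi \cite{BT} related extremal states of type~I to summable orbits. These
methods give more than ours, since they deal with all KMS states. We do not
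reprove those classifications, and we need none of their tools.

Several of our ingredients are classical. Separating the points of an orbit by
continuous functions is the usual way to see that a free orbit gives an
irreducible representation. The uniqueness of the KMS state of a matrix algebra
is textbook material \cite[\S5.3]{BR}. The Hilbert-Schmidt model of a Gibbs
state goes back to Haag, Hugenholtz and Winnink \cite{HHW}, and \cite{HP} uses
it in tensor form, following Harari and Leichtnam \cite{HL}. Our norm estimate
is a Schur test, as in \cite[Lemma 1.1]{LLN1}. What we add is the remark that
one approximation lemma, which keeps track of the time evolution, yields the
whole theorem, even when $Z$ is not a groupoid.

Three statements of \cite{HP} need a small adjustment. These concern the
normalization of the state, the type when the zeta function is constant, and the
meaning of the action of the symmetry semigroup. See Remarks~\ref{adjust}
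and~\ref{compress}.

\section{A first look: the Bost-Connes system}

The mechanism is already visible for $\Q$. The algebra consists of functions on
the set of pairs $(r,\rho)\in\Q_+^\times\times\Zh$ with $r\rho\in\Zh$, and time
acts by the factor $r^{it}$. For $\rho\in\Zh^\times$, a function $f$ acts on
$\ell^2(\N^\times)$ by the matrix with entries $f(m/n,n\rho)$.

Fix $m$ and $n$. For $k\ge n$, let $f_k$ be the indicator function of
$\{m/n\}\times(n\rho+k!\,\Zh)$. Its $(m',n')$ entry is $1$ if $m'/n'=m/n$ and
$n'\equiv n \pmod{k!}$, and is $0$ otherwise. So $f_k$ tends to the matrix unit
$E_{mn}$, while time multiplies every $f_k$ by $(m/n)^{it}$. If a $\KMS$ state
$\omega$ is continuous for this kind of limit, then
\[
\omega(E_{mn})=\omega(E_{m1}E_{1n})=m^{-\beta}\omega(E_{1n}E_{m1})
=\delta_{mn}\,m^{-\beta}\omega(E_{11}),
\]
so $\omega$ is the Gibbs state. We will see that every state dominated by a
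multiple of the Gibbs state has this continuity, and extremality follows.

\section{Background}

\subsection{Shimura varieties}
Let $(G,X)$ be a Shimura datum in the sense of \cite[\S3.1]{HP}. Write $C$ for
the center of $G$ and put $\Gf=G(\A_f)$. The Shimura variety is
\[
\Sh=\varprojlim_{K'}\;G(\Q)\bs X\times\Gf/K',
\]
where $K'$ runs over the compact open subgroups of $\Gf$. It is a locally
compact Hausdorff space with a continuous right action of $\Gf$
\cite[2.1, 2.7]{De}. The group $C(\R)$ acts on it through $X$, and the two
actions commute. The definition shows that $nx=xn^{-1}$ for $n\in C(\Q)$ and
$x\in\Sh$, where $n$ is viewed in $C(\R)$ on the left and in $\Gf$ on the right.
We use nothing else about $\Sh$.

\subsection{KMS states and matrices}
Let $\sigma_t$ be a pointwise norm continuous group of automorphisms of a
C*-algebra $\Ac$. Let $\Hc$ be a dense $\sigma$-invariant $*$-subalgebra of
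entire elements, and let $\beta>0$. A state $\psi$ is a \emph{$\KMS$ state} if
\begin{equation}\label{kms}
\psi(a\,\sigma_{i\beta}(b))=\psi(ba)\qquad(a,b\in\Hc).
\end{equation}
The notion does not depend on $\Hc$
\cite[Definition 5.3.1, Proposition 5.3.7]{BR}.

For a set $I$, we denote the basis vectors of $\ell^2(I)$ by $\varepsilon_g$ and
the matrix units by $E_{gh}$. Convergence in $\Bc(\ell^2(I))$ will mean
$\sigma$-weak convergence: $T_i\to T$ if $\Tr(T_iR)\to\Tr(TR)$ for every trace
class operator $R$. Multiplication by a fixed operator, on either side, is
continuous. The matrix units span a dense subspace. A norm bounded net that
converges entry by entry converges, because finitely supported matrices are
dense in the trace class.

\section{Bost-Connes-Marcolli systems as matrix algebras}

The definitions in this section are those of \cite[\S\S4, 6.1]{HP}.

\subsection{The data}
\begin{definition}
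A \emph{BCM pair} consists of
\begin{itemize}
\item a Shimura datum $(G,X)$ and a faithful representation $G\subset\GL(V)$;
\item a normal irreducible algebraic semigroup $M\subset\End(V)$ with unit group
$G$;
\item a lattice $L\subset V$, a compact open subsemigroup $K_M\subset M(\A_f)$
that stabilizes $L\otimes\Zh$, and a compact open subgroup $K\subset\Gf$
contained in $K_M$.
\end{itemize}
\end{definition}

Fix a BCM pair. Put $S=\Gf\cap K_M$, and let $K_0$ be the unit group of $K_M$,
which is also that of $S$. Since $K_0$ lies in the compact group
$\Gf\cap\GL(L\otimes\Zh)$, the index $[K_0:K]$ is finite. For $g\in\Gf$, let
$N(g)$ be the positive rational number with $\det g\in N(g)\Zh^\times$. Then $N$
is a homomorphism, trivial on $K_0$ and hence locally constant. The \emph{zeta
function} of the pair is
\[
\zeta(\beta)=\sum_{g\in K_0\bs S}N(g)^{-\beta}.
\]

The group $\Gf$ acts on $M(\A_f)\times\Sh$ by $g(\rho,x)=(g\rho,xg^{-1})$. Put
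\[
Y=K_M\times\Sh,\qquad Y^\times=K_0\times\Sh,\qquad
U=\{(g,y)\in\Gf\times Y\mid gy\in Y\}.
\]
The points of $Y^\times$ are called \emph{invertible}. Let $Z$ be the quotient
of $U$ by the action
$(\gamma_1,\gamma_2)(g,y)=(\gamma_1g\gamma_2^{-1},\gamma_2y)$ of $K^2$. The set
$U$ is open and closed in $\Gf\times M(\A_f)\times\Sh$ and $K^2$ is compact, so
$Z$ is locally compact and Hausdorff.

\subsection{The algebra}
Let $\Hc=C_c(Z)$. We view its elements as $K^2$-invariant functions on $U$,
extended by zero outside $U$, and set
\[
(f_1f_2)(g,y)=\sum_{h\in K\bs\Gf}f_1(gh^{-1},hy)f_2(h,y),\qquad
f^*(g,y)=\overline{f(g^{-1},gy)}.
\]
For $y\in Y$, let $I_y=K\bs\{g\in\Gf\mid gy\in Y\}$. We write $g$ for the coset
$Kg$, and define a matrix
\begin{equation}\label{matrix}
\pi_y(f)_{g,h}=f(gh^{-1},hy)\qquad(g,h\in I_y).
\end{equation}
Say that $f$ is \emph{carried by} $\Delta$ if $\Delta=K\Delta K=\Delta^{-1}$ is
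a compact subset of $\Gf$ and $f(g,y)=0$ for $g\notin\Delta$. Every $f\in\Hc$ is
carried by some $\Delta$, and $K\bs\Delta$ is finite.

\begin{prop}\label{algebra}
The space $\Hc$ is a $*$-algebra, each $\pi_y$ is a $*$-representation on
$\ell^2(I_y)$, and $\|f\|=\sup_y\|\pi_y(f)\|$ is a C*-norm. If $f$ is carried by
$\Delta$, then
\begin{equation}\label{bound}
\|f\|\le|K\bs\Delta|\,\sup|f|.
\end{equation}
\end{prop}
\begin{proof}
If $f_2$ is carried by $\Delta$, the sum defining $f_1f_2$ runs over the finite
set $K\bs\Delta$. So $f_1f_2$ is continuous with compact support, and it is
$K^2$-invariant. Likewise $f^*\in\Hc$. A change of summation variable gives
\[
(f_1f_2)(gh^{-1},hy)=\sum_{k\in I_y}f_1(gk^{-1},ky)f_2(kh^{-1},hy),
\]
and we have $f^*(gh^{-1},hy)=\overline{f(hg^{-1},gy)}$. Thus $\pi_y$ respects
products and adjoints. The matrices determine $f$, since
$f(g,y)=\pi_y(f)_{g,1}$, so the $*$-algebra axioms hold in $\Hc$.

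If $f$ is carried by $\Delta$, each row and each column of $\pi_y(f)$ has at
most $d=|K\bs\Delta|$ nonzero entries. The Cauchy-Schwarz inequality in each row
gives $\|\pi_y(f)\xi\|^2\le d^2\sup|f|^2\,\|\xi\|^2$, which is \eqref{bound}.
Hence $\bigoplus_y\pi_y$ is a faithful representation by bounded operators, and
$\|\cdot\|$ is its operator norm.
\end{proof}

\begin{definition}
The \emph{BCM C*-algebra} $\Ac$ is the completion of $\Hc$ for this norm.
\end{definition}

\subsection{Time evolution and partition function}
For a complex number $z$, put $\sigma_z(f)(g,y)=N(g)^{iz}f(g,y)$. Say that $f$
has \emph{degree} $r$ if it vanishes wherever $N(g)\ne r$. In that case
$\sigma_z(f)=r^{iz}f$. Let $H_y$ be the diagonal operator
$\varepsilon_g\mapsto\log N(g)\,\varepsilon_g$ on $\ell^2(I_y)$.

\begin{prop}\label{dynamics}
The maps $\sigma_t$, $t\in\R$, extend to a pointwise norm continuous group of
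automorphisms of $\Ac$. The elements of $\Hc$ are entire, and $e^{itH_y}$
implements $\sigma_t$ in $\pi_y$. If $y$ is invertible, then $I_y=K\bs S$ and
\[
\Tr(e^{-\beta H_y})=[K_0:K]\,\zeta(\beta).
\]
\end{prop}
\begin{proof}
By \eqref{matrix},
\begin{equation}\label{cov}
\pi_y(\sigma_zf)_{g,h}=N(g)^{iz}\,\pi_y(f)_{g,h}\,N(h)^{-iz}.
\end{equation}
For real $z$ this is conjugation by $e^{izH_y}$, so $\sigma_z$ is an isometric
$*$-automorphism. As $N$ is locally constant, every $f\in\Hc$ is a finite sum of
elements that have a degree. So $z\mapsto\sigma_z(f)$ is entire, and continuity
on $\Ac$ follows by density. If $y=(\rho,x)$ with $\rho\in K_0$, then
$g\rho\in K_M$ if and only if $g\in S$. Finally, each coset $K_0g$ splits into
$[K_0:K]$ cosets of $K$, and $N$ is constant on it.
\end{proof}

The \emph{partition function} of \cite{HP} is
$\Tr(e^{-\beta H_y})/[K_0:K]$. At an invertible point it is therefore
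$\zeta(\beta)$.

\subsection{The symmetry semigroup}
Let $\Sym=S\times C(\R)$. Let $\Inn$ be the intersection of $C(\Q)$ with the
center of $K_M$, embedded diagonally in $\Sym$, and let $\Out=\Inn\bs\Sym$. The
semigroup $\Sym$ acts linearly on $\Hc$ by
\[
\theta_{(m,c)}(f)(g,\rho,x)=f(g,\rho m,cx)\qquad((g,\rho,x)\in U).
\]
This action does not move $g$, so it commutes with $\sigma_t$. For $n\in S$
central in $\Gf$, let $\mu_n$ be the indicator function of
$Kn\times Y\subset U$.

\begin{lemma}\label{inner}
The function $\mu_n$ is an isometry in the multiplier algebra of $\Ac$, and
$(\mu_n^*f\mu_n)(g,y)=f(g,ny)$ for $f\in\Hc$ and $(g,y)\in U$. In particular,
$\theta_{(n,n)}(f)=\mu_n^*f\mu_n$ for $n\in\Inn$.
\end{lemma}
\begin{proof}
On $U$ we have $(\mu_nf)(g,y)=f(n^{-1}g,y)$ and $(f\mu_n)(g,y)=f(gn^{-1},ny)$,
and both functions lie in $\Hc$. The matrix \eqref{matrix} of $\mu_n$ is the
isometry $\varepsilon_h\mapsto\varepsilon_{nh}$. So the $(g,1)$ entry of
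$\pi_y(\mu_n^*f\mu_n)$ is $\pi_y(f)_{ng,n}=f(g,ny)$. If $n\in\Inn$, then
$n(\rho,x)=(n\rho,xn^{-1})=(\rho n,nx)$.
\end{proof}

\section{Extremal KMS states at low temperature}

Throughout this section, $y=(\rho,x)$ is an invertible point, $\pi=\pi_y$ and
$I=K\bs S$.

\subsection{Approximate matrix units}
\begin{lemma}\label{units}
For all $g,h\in I$, the matrix unit $E_{gh}$ is the limit of a net $\pi(f_i)$ in
which every $f_i\in\Hc$ has degree $N(g)/N(h)$. In particular, $\pi(\Hc)$ is
dense in $\Bc(\ell^2(I))$.
\end{lemma}
\begin{proof}
Let $z_{g,h}\in Z$ be the class of $(gh^{-1},hy)$, so that
$\pi(f)_{g,h}=f(z_{g,h})$. These points are pairwise distinct. Indeed, if
$z_{g,h}=z_{g',h'}$, there are $\gamma_1,\gamma_2\in K$ with
\[
h'\rho=\gamma_2h\rho,\qquad g'h'^{-1}=\gamma_1gh^{-1}\gamma_2^{-1}.
\]
Since $\rho$ is invertible, $h'=\gamma_2h$, and then $g'=\gamma_1g$.

Fix $(g,h)$. The points of $Z$ whose first coordinate lies in $Kgh^{-1}K$ form
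an open neighborhood $W$ of $z_{g,h}$. Let $P$ be a finite set of pairs other
than $(g,h)$. By Urysohn's lemma, there is a function $f_P\in C_c(W)$ with
values in $[0,1]$ which is $1$ at $z_{g,h}$ and $0$ at $z_{g',h'}$ for
$(g',h')\in P$. It has degree $N(g)/N(h)$. As $P$ increases, $\pi(f_P)$ tends to
$E_{gh}$ entry by entry, and it stays bounded by \eqref{bound}.
\end{proof}

\subsection{The Gibbs states}
\begin{theorem}\label{main}
Consider any BCM pair, an invertible point $y$, and $\beta>0$ with
$\zeta(\beta)<\infty$. Then
\[
\Phi_{\beta,y}(a)=\frac{\Tr(\pi_y(a)e^{-\beta H_y})}{[K_0:K]\,\zeta(\beta)}
\]
is an extremal $\KMS$ state of $(\Ac,\sigma_t)$. Its GNS representation
generates a factor isomorphic to $\Bc(\ell^2(K\bs S))$. This factor is of type
$\mathrm{I}_\infty$ if $S\neq K_0$, and of type $\mathrm{I}_{[K_0:K]}$ if
$S=K_0$.
\end{theorem}
\begin{proof}
Write $\Phi=\Phi_{\beta,y}$ and $D=e^{-\beta H_y}/\Tr(e^{-\beta H_y})$, so that
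$\Phi(a)=\Tr(\pi(a)D)$. Lemma~\ref{units} shows that $\pi$ is nondegenerate, so
$\Phi$ is a state.

\emph{KMS condition.} For $b\in\Hc$, \eqref{cov} gives
$\pi(\sigma_{i\beta}b)D=D\pi(b)$. Hence
$\Phi(a\,\sigma_{i\beta}b)=\Tr(\pi(a)D\pi(b))=\Phi(ba)$.

\emph{Extremality.} Suppose that $\Phi=\lambda\psi+(1-\lambda)\psi'$, where
$\psi,\psi'$ are $\KMS$ states and $0<\lambda<1$. With $\|\cdot\|_2$ the
Hilbert-Schmidt norm,
\[
|\psi(a)|^2\le\psi(a^*a)\le\lambda^{-1}\Phi(a^*a)
=\lambda^{-1}\|\pi(a)D^{1/2}\|_2^2 .
\]
By the Riesz representation theorem, $\psi(a)=\Tr(\pi(a)D^{1/2}R^*)$ for some
Hilbert-Schmidt operator $R$. The operator $T=D^{1/2}R^*$ is of trace class. For
$a,b\in\Hc$ with $b$ of degree $N(h)$, the identity \eqref{kms} for $\psi$ reads
\[
\Tr(\pi(b)\pi(a)T)=N(h)^{-\beta}\,\Tr(\pi(a)\pi(b)T).
\]
Using Lemma~\ref{units}, let first $\pi(a)\to E_{1g}$ and then
$\pi(b)\to E_{h1}$. We obtain
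\[
T_{g,h}=\delta_{gh}\,N(h)^{-\beta}\,T_{1,1}\qquad(g,h\in I).
\]
So $T$ is a multiple of $D$ and $\psi$ is a multiple of $\Phi$. Both are states,
hence $\psi=\Phi$.

\emph{Type.} Let $\Ac$ act on the Hilbert-Schmidt operators by left
multiplication through $\pi$. The vector $D^{1/2}$ gives the state $\Phi$. It is
cyclic: if $\Tr(\pi(a)D^{1/2}R^*)=0$ for all $a$, then $D^{1/2}R^*=0$ by
Lemma~\ref{units}, so $R=0$. This is therefore the GNS representation. It acts
by $\pi$ on each column, so by the same lemma it generates
$\Bc(\ell^2(I))\otimes1$.

If $S=K_0$, then $|I|=[K_0:K]$. Otherwise take $s\in S$ outside $K_0$. No
positive power of $s$ lies in $K$, since $s$ is not a unit of $S$. So the cosets
$Ks^j$ are distinct and $I$ is infinite.
\end{proof}

\begin{remark}\label{adjust}
In \cite[\S6.2]{HP} the denominator is written $\zeta(\beta)$. This gives a
state if the trace is divided by $[K_0:K]$, as it is in \cite[\S4.4]{HP}. The
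type is stated there as $\mathrm{I}_\infty$ without exception. The case $S=K_0$,
in which $\zeta=1$, has to be excluded from that assertion. It occurs for
instance when $M=G$ is semisimple.
\end{remark}

\begin{cor}\label{param}
For invertible points $y=(\rho,x)$ and $y'=(\rho',x')$, we have
$\Phi_{\beta,y}=\Phi_{\beta,y'}$ if and only if $x\rho=x'\rho'$. Thus the states
of Theorem~\ref{main} are parametrized bijectively by $\Sh$.
\end{cor}
\begin{proof}
The condition $x\rho=x'\rho'$ says that $y'\in K_0y$. The formula
$\Phi_{\beta,y}(f)=\sum_{g\in I}D_{g,g}\,f(1,gy)$ is unchanged when $y$ is
replaced by $ky$ with $k\in K_0$, because $g\mapsto gk$ permutes $I$ and
preserves $N$. Conversely, the same formula shows that $\Phi_{\beta,y}$
determines the measure $\sum_gD_{g,g}\,\delta_{Kgy}$ on $K\bs Y$. If the two
states agree, $Ky'$ is an atom of this measure. So $y'=gy$ for some $g\in S$,
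and $g=\rho'\rho^{-1}\in K_0$.
\end{proof}

This is the injectivity in \cite[Question 6.2.4]{HP}. We make no claim about
the surjectivity.

\section{The system of a number field}

\subsection{The Bost-Connes pair}
Let $F$ be a number field, $F_\R=F\otimes\R$ and $C_F=F^\times\bs\A_F^\times$.
The \emph{Bost-Connes pair} of $F$ is given by
\[
G=\Res_{F/\Q}\mathbb{G}_m,\quad X=\pi_0(F_\R^\times),\quad V=M=F,\quad
L=\Oc_F,\quad K_M=\OFh,\quad K=\OFh^\times .
\]
The finite levels of $\Sh$ are the quotients of $C_F$ by a cofinal family of
open subgroups. So $\Sh$ is the profinite group $\pi_0(C_F)$
\cite[2.2.3]{De}. An element $u$ of $\Gf=\A_{F,f}^\times$ or of
$C(\R)=F_\R^\times$ acts on it as multiplication by its class $[u]$. Here $Y$ is
compact, so $\mu_m\in\Hc$ for every $m\in S$, and $\Sym$ is a subsemigroup of
$\A_F^\times$. For $w\in\pi_0(C_F)$, put
\[
\alpha_w(f)(g,\rho,x)=f(g,\rho,xw).
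\]

\subsection{Dedekind zeta function and symmetry group}
\begin{theorem}\label{fields}
The system of $F$ has the following properties.
\begin{enumerate}
\item Its partition function is the Dedekind zeta function $\zeta_F$. For
$\beta>1$, the states $\Phi_{\beta,y}$ are extremal of type $\mathrm{I}_\infty$.
\item The maps $\alpha_w$ define a continuous action of $\pi_0(C_F)$ on $\Ac$ by
automorphisms commuting with $\sigma_t$. For $\beta>1$, this action permutes the
states $\Phi_{\beta,y}$ simply transitively.
\item We have $\Inn=\Oc_F-\{0\}$ and $\Out\cong C_F$. Up to the isometries
$\mu_m$, the semigroup $\Sym$ acts through its surjection onto $\pi_0(C_F)$:
\[
\theta_{(m,c)}(f)=\mu_m^*\,\alpha_{[m][c]}(f)\,\mu_m .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $K=K_0$. The map $g\mapsto g\OFh\cap\Oc_F$ identifies $K\bs S$ with
the set of nonzero ideals of $\Oc_F$, and $N(g)=[\OFh:g\OFh]$ is the norm of the
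ideal. Now apply Proposition~\ref{dynamics} and Theorem~\ref{main}.

2. Translation by $w$ commutes with the action of $\Gf$, so
$\pi_{(\rho,x)}\circ\alpha_w=\pi_{(\rho,xw)}$. Hence $\alpha_w$ is an isometric
$*$-automorphism, and
$\Phi_{\beta,(\rho,x)}\circ\alpha_w=\Phi_{\beta,(\rho,xw)}$ for $\rho\in K_0$.
It commutes with $\sigma_t$ because it does not move $g$. Continuity in $w$
follows from \eqref{bound} and the uniform continuity of $f$. Simple
transitivity follows from Corollary~\ref{param}.

3. First, $\Inn=F^\times\cap\OFh=\Oc_F-\{0\}$. Every idele lies in $\Sym$ after
multiplication by a suitable positive integer, so $\Sym\to C_F$ is onto. Every
element of $F^\times$ is a quotient of two elements of $\Inn$, so $s,s'\in\Sym$
have the same image exactly when $ns=n's'$ for some $n,n'\in\Inn$. Thus
$\Out\cong C_F$. Finally, by Lemma~\ref{inner},
\[
(\mu_m^*\,\alpha_{[m][c]}(f)\,\mu_m)(g,\rho,x)
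=\alpha_{[m][c]}(f)(g,m\rho,x[m]^{-1})=f(g,\rho m,x[c]).\qedhere
\]
\end{proof}

\begin{remark}\label{compress}
If $m$ is not a unit, $\theta_{(m,c)}$ is not multiplicative: it sends
$\mu_m\mu_m^*$ to $1$, whereas
$\theta_{(m,c)}(\mu_m)\,\theta_{(m,c)}(\mu_m^*)=\mu_m\mu_m^*\ne1$. The formula
in part 3 is the precise form of the statement of
\cite[Proposition 7.3.3]{HP} that $\Out$ acts through $\pi_0(C_F)$. The action
by automorphisms is $\alpha$. It corresponds to the Galois action used in
\cite[\S2]{LLN2}.
\end{remark}

\end{document}
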